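# Period preserving deformations and the moduli space of periodic solutions of the Gelfand–Dickey equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral curves of complex periodic finite-gap operators of arbitrary order $n$ are studied. We show that every component of their moduli space can be contracted, with the period kept fixed, to the rational curve of an operator with constant coefficients. The proof uses a minimum principle for the Hodge norm of the periods of the quasimomentum. We then prove that for $n\ge3$ the curves of any given genus $g\ge1$ and given minimal period form a single irreducible analytic space of dimension $g+n-1$. Thus the integer invariant of Grinevich and Schmidt classifies both the connected and the irreducible components. For $n=2$ and $g\geq 2$ it does not.

## 0. Introduction

A finite-gap solution of a soliton equation has period 1 when certain Abelian integrals on its spectral curve are multiples of $2\pi$. These transcendental conditions can be solved near a rational curve, by opening small gaps in the spectrum of an operator with constant coefficients. It is much harder to decide whether every periodic curve is a deformation of one of these, and how many families of periodic curves there are.

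Grinevich and Schmidt [GS] studied such questions with flows that change the curve and preserve the periods. They found an integer $m$ conserved by the flows and proposed it, for the nonlinear Schrödinger equation, as the invariant classifying the connected components. They described the moduli space of that equation completely by graphs, and noted that KdV can be treated in the same way. This description depends on the curve having two sheets. The Floquet multiplier then satisfies $\mu+\mu^{-1}=\Delta(\lambda)$, and the critical values of $\Delta$ can be prescribed freely.

The global descriptions in [MO], [Tk] and the work on isoperiodic flows in [CI], [HKS], [DS] also concern two sheets. The closest classification of components is that of Bogatyrëv and Gendron [BG], for hyperelliptic curves with a differential of the third kind. Curves carrying one differential and no function $\lambda$ can be treated by cutting and gluing flat surfaces [CDF], [CD], [KLS]. For an operator of order $n\ge3$ one has to preserve both the periods of the quasimomentum and the function $\lambda$, and such surgery does not preserve $\lambda$. The difference between one and two differentials is discussed in [CS]. As far as we know, the components have not been determined in general genus for any $n\ge3$.

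Here we determine them for all $n\ge 3$ and all genera. In Section 2 we show that every irreducible family of periodic curves reaches a rational curve, even when the first $n-1$ conserved quantities are held at arbitrary values. The moduli space has no evident algebraic compactification, so we force the degeneration by decreasing the Hodge norm of the periods. Maximum principles on isoperiodic leaves, applied to other functions, were introduced by Grushevsky and Krichever [GK], [Kr2]. The linear slices of the Siegel space that we use are similar to those in [Mc].

In Section 3 we deduce that every component arises by opening $g$ double points of a rational curve. Passing through curves with a triple point lets us run Euclid's algorithm on the labels of these double points, so that only their greatest common divisor $m$ remains. The general plan, degeneration followed by monodromy of double points, is that of Harris's solution of the Severi problem [Ha]. All data are complex and have one marked point. Reality conditions are not considered.

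## 1. Periodic spectral curves with $n$ sheets

### 1.1. The data

Fix $n\ge2$. By a *covering* we mean the following data:

1. a compact connected Riemann surface $Y$;
2. a meromorphic function $\lambda$ whose only pole $y$ has order $n$;
3. a branch $z$ of $\lambda^{1/n}$ near $y$.

Branch values will always mean the finite critical values of $\lambda$. The coverings of a fixed genus $g\ge1$ form a Hurwitz space $\mathcal H$. We use the following standard facts (see [Fu], [Zv]). The space $\mathcal H$ is a complex manifold of dimension $2g+n-1$ and carries a universal family. Local coordinates are obtained by replacing the local map $u^e$ at each finite ramification point by $u^e+a_{e-2}u^{e-2}+\dots+a_0$. The coverings with exactly $s$ distinct branch values form a finite unramified cover of the space of $s$-point subsets of $\mathbb C$.

The quasimomentum differential $dp$ is the unique differential that is holomorphic outside $y$, has real periods, and has a primitive $p=z+O(1/z)$ near $y$. Our subject is
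$$\mathcal M=\{Y\in\mathcal H:\ \text{all periods of } dp \text{ lie in } 2\pi\mathbb Z\}.$$
For $Y\in\mathcal M$ the multiplier $\mu=e^{ip}$ is single-valued on $Y\setminus\{y\}$. In the terminology of [GS] this is the simple periodic case with one marked point. By Krichever's construction [Kr1], these are the smooth spectral curves of finite-gap operators
$$(-i\partial_x)^n+u_{n-2}(x)(-i\partial_x)^{n-2}+\dots+u_0(x)$$
with period 1. The case $n=2$ is KdV and the case $n=3$ is the Boussinesq equation.

The periods cannot all vanish, since $p$ would then be a function of degree one. They generate a group $2\pi m\mathbb Z$ with $m\ge1$. This is the invariant of [GS], and $1/m$ is the least positive period of the $x$-flow on the Jacobian. It is locally constant, so $\mathcal M$ is a disjoint union of open and closed subsets $\mathcal M^{(m)}$.

Let $\mathcal P\cong\mathbb C^{n-1}$ be the space of polynomials $P(k)=k^n+O(k^{n-2})$. The coverings of genus zero are exactly the curves $\lambda=P(k)$ with $P\in\mathcal P$ and $p=k$. We call this *the rational curve* $P$. It is the spectral curve of $P(-i\partial_x)$. For any covering, the expansion
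$$\lambda=P_Y(p)+O(1/p)$$
at $y$ defines a polynomial $P_Y\in\mathcal P$. Its coefficients are conserved quantities of the hierarchy. We put $\mathcal M(P)=\{Y\in\mathcal M:P_Y=P\}$.

### 1.2. Isoperiodic deformations

Following [GS], we associate to a deformation with constant periods the differential
$$\omega=\dot p\,d\lambda-\dot\lambda\,dp. \tag{1}$$
It is independent of the local coordinate in which the derivatives are taken. It is single-valued and holomorphic outside $y$. At fixed $\lambda$ we have $\dot p=O(1/z)$, so its pole at $y$ has order at most $n$. If $P_Y$ is constant as well, then $\dot p=O(z^{-n})$. The pole is then at most simple, and $\omega$ is holomorphic by the residue theorem.

**Lemma 1.1.** *The set $\mathcal M$ is a closed analytic subset of $\mathcal H$ of pure dimension $g+n-1$. Each nonempty $\mathcal M(P)$ has pure dimension $g$. The image in $\mathcal P$ of each irreducible component of $\mathcal M$ has interior points.*

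*Proof.* The periods are continuous, so $\mathcal M$ is closed and they are locally constant on it. Near $Y_0\in\mathcal M$ consider the differential with the pole of $dp$ and with the $a$-periods that $dp$ has on $Y_0$. It depends holomorphically on the covering, and $\mathcal M$ is defined by fixing its $g$ $b$-periods. Thus $\mathcal M$ is analytic, $P_Y$ is holomorphic on it, and all local dimensions of $\mathcal M$ and $\mathcal M(P)$ are at least $g+n-1$ and $g$, respectively. All the assertions follow once we show that $\dim\mathcal M(P)\le g$.

Suppose $\mathcal M(P)$ contains a manifold of larger dimension. The map (1) from its tangent spaces to the holomorphic differentials has a nonzero kernel. Near a point of maximal rank, integrate a nonvanishing vector field in this kernel. We get a nonconstant family in which the germ $p(z)$ is constant. The function $dp/d\lambda\sim z^{1-n}/n$ separates the $n$ sheets, so together with $\lambda$ it generates the function field of $Y$. Hence its germ determines the covering, a contradiction. $\square$

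### 1.3. Degenerating coverings

Let $Y_j$ be coverings of a fixed genus with uniformly bounded branch values. After passing to a subsequence, the branch values converge to points of a finite set $\Sigma$. Over the complement of small discs about $\Sigma$ there are only finitely many possible coverings, so we may assume that they are all isomorphic there. The isomorphisms are unique if they preserve $z$.

Extending this common covering to the complement of $\Sigma$ and filling in the punctures gives a covering $Y_\infty$, possibly of lower genus. We write $Y_j\to Y_\infty$. Every compact subset of $Y_\infty\setminus\lambda^{-1}(\Sigma)$ is identified with a part of $Y_j$ for large $j$.

The components in $Y_j$ of the preimages of small closed discs about $\Sigma$ will be called *pieces*. Each piece is bounded by circles surrounding some of the points of $\lambda^{-1}(\Sigma)\subset Y_\infty$.

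Limits of differentials with real periods are studied in detail in [GKN]. We need only the following statement.

**Lemma 1.2.** *Let $Y_j\to Y_\infty$. Let $dq_j$ be a differential on $Y_j$, holomorphic outside $y$, with $q_j=z+O(1/z)$. Assume that its periods are real, or that its $a$-periods vanish in some canonical basis. Then a subsequence converges, locally uniformly outside $\lambda^{-1}(\Sigma)$, to a differential on $Y_\infty$ that is holomorphic outside $y$ and has the same principal part. If $Y_\infty$ is the rational curve $P$, then $dq_j\to dk$ and $P_{Y_j}\to P$.*

*Proof.* Choose $\rho$ so that $\rho^n$ exceeds the moduli of all branch values, and write $q_j=z+\sum_{r\ge1}c_rz^{-r}$ for $|z|\ge\rho$. Under either assumption the period term in the Riemann bilinear relation vanishes. Therefore
$$\frac i2\int_{|\lambda|\le\rho^n}dq_j\wedge d\bar q_j+\pi\sum_{r\ge1}r|c_r|^2\rho^{-2r}=\pi\rho^2 .$$
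Both terms are nonnegative, so Montel's theorem gives a convergent subsequence. The limit is square integrable near the punctures and extends holomorphically across them. On a rational curve the only possible limit is $dk$. Applied to $dp_j$, this gives convergence of the Laurent coefficients at $y$, and hence of $P_{Y_j}$. $\square$

**Lemma 1.3.** *Let a function be holomorphic on a piece and map each boundary circle into a closed disc. Then its image is a connected subset of the union of these discs.*

*Proof.* The image of each boundary circle has winding number zero about any point outside the discs. Apply the argument principle. $\square$

## 2. Contraction to a rational curve

**Theorem 2.1.** *Let $n\ge2$, $g\ge1$ and $P\in\mathcal P$. Every irreducible component of $\mathcal M(P)$ contains a sequence converging to the rational curve $P$.*

For $Y\in\mathcal H$ let $\alpha$ be the smooth real harmonic 1-form with the same periods as $dp$. We call
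$$E(Y)=\int_Y\alpha\wedge *\alpha>0$$
the *energy* of $Y$. We need three properties of it.

**Lemma 2.2.** *If $Y_j\to Y_\infty$ and $E(Y_j)\to0$, then $Y_\infty$ is rational.*

*Proof.* The forms $\alpha_j$ are harmonic and tend to zero in $L^2$. Thus they tend to zero locally uniformly outside $\lambda^{-1}(\Sigma)$. Every cycle of $Y_\infty$ can be drawn there. So the limit of $dp_j$ given by Lemma 1.2 has no periods, and its primitive is a function of degree one. $\square$

**Lemma 2.3.** *Through each $Y_0\in\mathcal M$ there passes a local analytic subset of $\mathcal M$, defined by $g-1$ equations, on which $1/E$ is the imaginary part of a holomorphic function.*

*Proof.* Choose a canonical basis in which the $b_1$-period of $dp$ is $2\pi m$ and all other periods vanish. Let $\omega_1,\dots,\omega_g$ be the holomorphic differentials dual to the $a$-cycles, $\tau$ their matrix of $b$-periods, and $T=\operatorname{Im}\tau$.

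For $\xi\in\mathbb R^g$ the form $\operatorname{Im}\sum\xi_r\omega_r$ has zero $a$-periods, $b$-periods $T\xi$, and squared norm $\xi^tT\xi$. Taking $T\xi=2\pi m\,e_1$ gives
$$E=(2\pi m)^2\,(T^{-1})_{11}.$$
Let $\tau_0,T_0$ be the values at $Y_0$. Since $(T_0^{-1})_{11}>0$, we can fix a real vector $\xi$ with $\xi_1=1$ and $T_0\xi\in\mathbb Re_1$. Impose the equations
$$(\tau\xi)_r=(\tau_0\xi)_r,\qquad r=2,\dots,g.$$
On their zero set $T\xi=he_1$, where $h=\operatorname{Im}(\tau\xi)_1$. Hence $(T^{-1})_{11}=1/h$ and $1/E=\operatorname{Im}(\tau\xi)_1/(2\pi m)^2$. $\square$

The number of equations is one less than the dimension of $\mathcal M(P)$, which will give a minimum principle. We must also control branch values that go to infinity.

A covering of positive genus has at least two distinct branch values. Let $R$ be their largest modulus and $d$ the least distance between two distinct ones. Put
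$$\Lambda=\log(4R/d)\ge\log2 .$$

**Lemma 2.4.** *For each $P$ there are $c,R_0>0$ such that $E\Lambda\ge cR^{2/n}$ at all points of $\mathcal M(P)$ with $R\ge R_0$.*

*Proof.* Otherwise there is a sequence with $R\to\infty$ and $E\Lambda R^{-2/n}\to0$. Divide $\lambda$ by $R$, and $z$ and $p$ by $R^{1/n}$. We obtain coverings $Y_j\in\mathcal H$ with
$$R=1,\qquad E\Lambda\to0,\qquad P_{Y_j}\to k^n .$$
By Lemmas 2.2 and 1.2 a subsequence converges to the rational curve $k^n$.

Some branch values tend to a point $\sigma$ with $|\sigma|=1$. Let $B$ be the closed disc of small fixed radius $\delta<1/2$ about $\sigma$. Its boundary is covered by $n$ separate circles, which surround the $n$-th roots of $\sigma$. For large $j$ some piece $W$ over $B$ is ramified, so it has at least two boundary circles. Call one of them $\gamma$. We estimate in two ways the Dirichlet integral of a function separating $\gamma$ from the others. Constants $C$ do not depend on $j$.

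*Upper bound.* The form $dp_j-\alpha_j$ has a single-valued primitive $h$ on $Y_j\setminus\{y\}$, and
$$\int_W|h_{\bar\lambda}|^2\,dA\le E,$$
where $dA$ is the area element of the $\lambda$-plane. Since $dp_j\to dk$ and $\alpha_j\to0$, we may normalize $h$ so that $h\to k$ on all the boundary circles. Thus $h$ maps them into fixed small discs about the roots of $\sigma$. For small $\delta$ the concentric discs of twice the radius are disjoint.

Take a smooth function $\psi_0:\mathbb C\to[0,1]$ that vanishes near the disc containing $h(\gamma)$ and equals 1 outside its double. Put $\chi=|\nabla\psi_0|^2$. The map $h|_W$ has degree zero over the support of $\chi$, so
$$\int_W\chi(h)\left(|h_\lambda|^2-|h_{\bar\lambda}|^2\right)dA=0 .$$
The function $\psi=\psi_0\circ h$ equals 0 on $\gamma$ and 1 on the other boundary circles, and
$$\int_W|\nabla\psi|^2dA\le2\int_W\chi(h)\left(|h_\lambda|^2+|h_{\bar\lambda}|^2\right)dA\le CE. \tag{2}$$

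*Lower bound.* For $\lambda\in B$ let $\Gamma(\lambda)$ be the sum of $|\nabla\psi|$ over the points of $W$ above $\lambda$. By (2), $\|\Gamma\|^2_{L^2(B)}\le CE$. We may assume that the branch values $\lambda_r$ in $B$ lie within $\delta/2$ of $\sigma$. Put $d'=\min(d,\delta)$.

Choose $\rho\in[d'/4,d'/2]$ and a direction $\theta$ not parallel to a line through two branch values. For each $r$ consider the following loop. It runs from $\partial B$ towards $\lambda_r$ along the ray $\lambda_r+e^{i\theta}\mathbb R_+$, goes around the circle $|\lambda-\lambda_r|=\rho$, and returns along the ray. Joined by arcs of $\partial B$, these loops generate the fundamental group of $B$ minus the branch values. Since $W$ is connected, one of them has a lift leading from $\gamma$ to another boundary circle. Consequently
$$1\le\sum_r\Big(2\int_{\mathrm{ray}_r}\Gamma\,|d\lambda|+\int_{|\lambda-\lambda_r|=\rho}\Gamma\,|d\lambda|\Big),$$
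where $\mathrm{ray}_r$ is the part of the ray in $B$ at distance at least $d'/4$ from $\lambda_r$.

Average over $\theta$ and $\rho$ and apply the Cauchy–Schwarz inequality in polar coordinates. Each ray contributes at most $C\|\Gamma\|\sqrt{\log(8\delta/d')}$, and each circle at most $C\|\Gamma\|$. There are at most $2g+n-1$ values of $r$, and $\log(8\delta/d')\le3\Lambda$. Hence $1\le CE\Lambda$, a contradiction. $\square$

**Proof of Theorem 2.1.** Let $X$ be a component containing no such sequence. By Lemmas 2.2 and 1.2,
$$1/E\ \text{ is bounded on every subset of } X \text{ on which } R \text{ is bounded.} \tag{3}$$

Let $s$ be the largest number of distinct branch values occurring on $X$, and $X'\subset X$ the open set where it occurs. On $X'$ the distinct branch values $\lambda_1,\dots,\lambda_s$ are locally holomorphic functions. So $D=\prod_{r<r'}(\lambda_r-\lambda_{r'})^2$ is holomorphic and has no zeros there. Fix $Y_*\in X'$ and $E_0>E(Y_*)$. For $\varepsilon>0$ consider
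$$\varphi=-\frac1E-\varepsilon\log|D|\qquad\text{on}\qquad\Omega=\{Y\in X':E(Y)\le E_0\}.$$

We first show that $\varphi$ attains a minimum. We have $|D|\le e^{-2\Lambda}(4R)^{s(s-1)}$. On $\Omega$, for large $R$, Lemma 2.4 gives $\Lambda\ge cR^{2/n}/E_0$, and therefore $|D|\le e^{-\Lambda}$. In particular $|D|$ is bounded on $\Omega$ by some $D_0$. Using Lemma 2.4 again, we get for large $R$
$$\varphi\ge\Big(\varepsilon-\frac1{cR^{2/n}}\Big)\Lambda ,$$
and the right-hand side tends to $+\infty$ with $R$.

So $R$ is bounded on each sublevel set of $\varphi$. By (3), $|D|$ is bounded away from zero there, and hence so is $d$. The coverings with $s$ distinct branch values satisfying such bounds form a compact set, and $X$ is closed. Thus the sublevel sets are compact, and the set $K$ of minimum points is nonempty and compact.

Where $E=E_0$ we have $\varphi\ge-1/E_0-\varepsilon\log D_0$. Fix $\varepsilon$ so small that this exceeds $\varphi(Y_*)$. Then $E<E_0$ on $K$.

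Choose $Y_0\in K$ at which $\sum|\lambda_r|^2$ is largest. Since $\dim X=g$, the subset in Lemma 2.3 meets $X'$ in positive dimension at $Y_0$. Hence there is a nonconstant holomorphic disc in $\Omega$, centred at $Y_0$, on which $\varphi$ is harmonic. Having a minimum at the centre, $\varphi$ is constant, and the disc lies in $K$. Now $\sum|\lambda_r|^2$ has a maximum at the centre, so all $\lambda_r$ are constant on the disc. Only finitely many coverings have given branch values. This is a contradiction. $\square$

## 3. The moduli space of the periodic Gelfand–Dickey equations

### 3.1. Opening double and triple points

A *double point with label* $l\ge1$ of the rational curve $P$ is a pair $\{k,k+2\pi l\}$ on which $P$ is constant. Both $\lambda$ and $\mu$ take equal values at its two points. The midpoints of these pairs are the roots of
$$Q_l(k)=P(k+\pi l)-P(k-\pi l),$$
a polynomial of degree $n-1$. For two sheets, double points were opened in [GS] and [CI]. We need to open triple points as well.

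A *configuration* $(P,G)$ consists of $P\in\mathcal P$ and disjoint sets $G_r\subset\mathbb C$ of two or three points $k_{r\nu}$ each, with $\sum(|G_r|-1)=g$. We require that on each $G_r$ the polynomial $P$ has a constant value $\sigma_r$, the derivative $P'$ does not vanish, and all differences lie in $2\pi\mathbb Z$.

For $(\tilde P,s)$ near $(P,\sigma)$ let $\tilde k_{r\nu}$ be the root of $\tilde P-s_r$ near $k_{r\nu}$, and put
$$F(\tilde P,s)=(\tilde k_{r\nu}-\tilde k_{r1})_{r,\ \nu\ge2}\in\mathbb C^g .$$
The configuration is *regular* if $F$ is a submersion at $(P,\sigma)$. At this point $\partial\tilde k_{r\nu}/\partial s_r=1/P'(k_{r\nu})$. So a configuration of pairs is regular if $P'$ takes different values at the two points of each pair.

Let $\Sigma$ consist of the $\sigma_r$ and the critical values of $P$. For small $\delta$ let $U_\delta(P,G)\subset\mathcal H$ be the open set of coverings with the following properties:

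- the branch values lie in the open $\delta$-discs about $\Sigma$;
- over the complement of these discs the covering coincides with $P$;
- for each $r$ the circles around the points of $G_r$ bound one piece of genus zero, and all other pieces are discs.

**Lemma 3.1.** *For a regular configuration there is an irreducible component $X(P,G)$ of $\mathcal M$ which, for all small $\delta$, is the only component meeting $U_\delta(P,G)$. Its invariant $m$ is the greatest common divisor of the entries of $F(P,\sigma)/2\pi$.*

*Proof.* We first parametrize the coverings. To a pair or a triple $G_r$ assign, respectively, the rational function
$$\rho_r(u)=s_r+u+\frac{t_r}u,\qquad \rho_r(u)=s_r+\sum_{\nu=1}^3\frac{t_{r\nu}}{u-\nu},$$
where all the parameters $t$ are small and nonzero. Label its poles by the points of $G_r$. Its finite critical values are $s_r\pm2\sqrt{t_r}$ in the first case. In the second case they are $s_r+O(|t|)$, by Rouché's theorem.

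Fix a small disc $B_r$ about $\sigma_r$. From the rational curve $\tilde P$ remove the components of $\tilde P^{-1}(B_r)$ around the points of $G_r$, and glue in $\rho_r^{-1}(B_r)$, matching the values of $\lambda$. This gives a holomorphic family $Y(\tilde P,s,t)$ in $\mathcal H$.

For small $\delta$, every covering in $U_\delta$ belongs to this family. Replacing its distinguished pieces by unramified discs gives a rational curve $\tilde P$, and $\tilde P\to P$ as $\delta\to0$ by Lemma 1.2. Capping a distinguished piece with copies of the exterior of $B_r$ gives a rational function with two or three simple poles. A Möbius transformation brings it to the form $\rho_r$.

Moreover $(s,t)\to(\sigma,0)$ as $\delta\to0$. This is clear for a pair. For a triple, the branch of $\rho_r^{-1}$ with value 1 at infinity is univalent for $|\lambda-\sigma_r|>\delta$ and omits 2 and 3. Koebe's theorem, applied to $1/(u-2)$ as a function of $1/(\lambda-\sigma_r)$, gives $t_{r1}=O(\delta)$. The same holds for $t_{r2}$ and $t_{r3}$, and then $s_r-\sigma_r=O(\delta)$.

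Next we compute the periods. Take as $a$-cycles the circles around the $k_{r\nu}$ with $\nu\ge2$. The corresponding $b$-cycle goes from the circle around $k_{r1}$ to that around $k_{r\nu}$ in the $k$-sphere, and returns through the piece. It is well defined modulo $a$-cycles. Let $dq$ have the pole of $dp$ and zero $a$-periods. Its $b$-periods form a single-valued holomorphic map $\Phi(\tilde P,s,t)\in\mathbb C^g$.

As $t\to0$ we have $dq\to dk$ by Lemma 1.2, also when $(\tilde P,s)$ runs through a convergent sequence. On the piece over a disc of radius $\eta$ about $s_r$, the primitive $q$ is single-valued. For small $t$ it varies by $O(\eta)$ on each boundary circle, hence by $O(\eta)$ on the whole piece by Lemma 1.3. As $\eta$ is arbitrary,
$$\Phi(\tilde P,s,t)\to F(\tilde P,s)\quad\text{locally uniformly as } t\to0. \tag{4}$$

Complete $v=F-F(P,\sigma)$ to coordinates $(v,w)$ on a small polydisc centred at $(P,\sigma)$. By Cauchy's estimates, (4) holds together with the derivatives in $(v,w)$. So for small $t$ the equation $\Phi=F(P,\sigma)$ has a unique solution $v=v(w,t)$ in the polydisc. This solution is holomorphic and tends to zero with $t$.

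The solutions form a connected manifold $S$, a graph over a product of discs and punctured discs. On $S$ the periods of $dq$ lie in $2\pi\mathbb Z$. Hence $dq=dp$ and $S$ maps into $\mathcal M$. By the identity theorem its image lies in one irreducible component $X(P,G)$. Taking $w=0$ and $t\to0$ shows that the image meets every $U_\delta$.

Conversely, let $Y\in\mathcal M\cap U_\delta$ with $\delta$ small. The $a$-periods of $dp$ are small by Lemma 1.2 and lie in $2\pi\mathbb Z$, so they vanish. By (4) the $b$-periods are close to $F(P,\sigma)$, hence equal to it. Thus the open subset $\mathcal M\cap U_\delta$ of $\mathcal M$ lies in the image of $S$, and no other component can meet it. The value of $m$ is read off from these periods. $\square$

We shall use the following consequence. Let $(\tilde P,\tilde G)$ be a regular configuration obtained from the regular configuration $(P,G)$ by a small displacement. We allow a triple to be replaced by two disjoint pairs close to two of its three subpairs. Two necks joining three discs in a chain form a piece of genus zero. So in either case $U_{\delta'}(\tilde P,\tilde G)\subset U_\delta(P,G)$ for sufficiently small $\delta'$, and
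$$X(\tilde P,\tilde G)=X(P,G). \tag{5}$$

### 3.2. The labels of a component

Call $P$ *generic* if it satisfies two conditions:

1. for every $\sigma$, at most one pair among the $n$ roots of $P-\sigma$, counted with multiplicity, has its difference in $2\pi\mathbb Z$;
2. all $Q_l$ have simple roots.

The other polynomials lie in a countable union of proper algebraic subsets of $\mathcal P$. Indeed, $\sigma$ and the roots, whose sum is zero, make up $n$ parameters, and prescribing two differences leaves $n-2$. Also, for $P=k^n$ each $Q_l$ has simple roots.

A generic $P$ has exactly $n-1$ double points with each label. They are all disjoint, and any $g$ of them form a regular configuration.

**Lemma 3.2.** *Every irreducible component $X$ of $\mathcal M$ equals $X(P,G)$ for a generic $P$ and a set $G$ of $g$ double points. It contains coverings with $2g+n-1$ distinct branch values on which $dp$ and $d\lambda$ have no common zero.*

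*Proof.* By Lemma 1.1, $X$ meets $\mathcal M(P)$ for some generic $P$. The intersection has dimension $g$, so it contains a component of $\mathcal M(P)$. Theorem 2.1 gives $Y_j\in X$ with $Y_j\to P$. By Lemma 1.2, $\mu_j\to e^{ik}$ on the boundary circles of the pieces.

Let $W$ be a piece over a small fixed disc. By Lemma 1.3, for large $j$ the function $e^{ik}$ has the same value at all the points surrounded by the boundary circles of $W$. Condition 1 shows that $W$ has degree at most two. If its degree is two, it replaces a simple critical point of $P$ or a double point.

In that case let $\mu_j^\pm$ be the values of $\mu_j$ on the two sheets. The function $(\mu_j^+-\mu_j^-)^2$ is holomorphic on the disc and vanishes at each branch value of $W$. The corresponding function for $P$ has only one zero in the disc. This zero is simple at a critical point. At a double point it is double, by condition 2.

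By Rouché's theorem $W$ has at most one or two branch points, respectively. It is connected and has one or two boundary circles, respectively. So it is a disc with one branch point or an annulus with two. By the Riemann–Hurwitz formula there are $g$ annuli. Passing to a subsequence, we may assume that they sit at a fixed set $G$ of double points. Then $Y_j\in U_\delta(P,G)$ for large $j$, and $X=X(P,G)$.

The branch values of $Y_j$ are distinct by condition 1. The zeros of $(\mu_j^+-\mu_j^-)^2$ at these values are simple, so $d\mu_j\neq0$ at the ramification points. $\square$

**Lemma 3.3.** *Let $n\ge3$. For generic $P$, the component $X(P,G)$ depends only on the multiset of labels of the double points in $G$.*

*Proof.* Fix the finitely many labels that occur. Let $\mathcal P^\circ$ be the connected Zariski open set where the corresponding $Q_l$ have simple roots and the corresponding double points are disjoint and avoid the zeros of $P'$. By (5), $X(P,G)$ does not change when $G$ is continued along a path in $\mathcal P^\circ$. It suffices to show that loops in $\mathcal P^\circ$ can permute the roots of each $Q_l$ arbitrarily and independently.

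The affine map $P\mapsto Q_l/(2\pi ln)$ sends $\mathcal P$ onto the monic polynomials of degree $n-1$ whose roots have sum zero. So the monodromy on the roots of $Q_l$ is the full symmetric group. The set $Z_l$ where $Q_l$ has a multiple root is an irreducible hypersurface.

The scaling $P(k)\mapsto a^nP(k/a)$ with $a=l'/l$ takes $Z_l$ to $Z_{l'}$. If $Z_l=Z_{l'}$ with $l'<l$, iterating this scaling gives $k^n\in Z_l$, which is false. Hence these hypersurfaces are distinct.

A small loop around a general point of $Z_l$ therefore transposes two roots of $Q_l$ and fixes all roots with the other labels. Its conjugates give all such transpositions. $\square$

For $n\ge3$ we may now write $X(l_1,\dots,l_g)$. This is defined for every multiset in which no label occurs more than $n-1$ times. Below, $[l<a]$ means 1 if $l<a$ and 0 otherwise.

**Lemma 3.4.** *Let $n\ge3$ and $a,b\ge1$. Let $L$ be a multiset of $g-2$ labels in which each $l$ occurs at most $n-3+[l<a]+[l<b]$ times. Then*
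$$X(L,a,b)=X(L,a,a+b)=X(L,b,a+b).$$

*Proof.* Take $P\in\mathcal P$ with real roots $k_1<\dots<k_n$, where $k_2-k_1=2\pi a$ and $k_3-k_2=2\pi b$. Make the other $n-3$ intervals between consecutive roots longer than $2\pi l$ for all $l\in L$.

On each interval $|P|$ rises to a single critical point and then falls. So if the interval is longer than $2\pi l$, its interior contains a double point with label $l$, and $P'$ has opposite signs at its two points. Double points with different labels in one interval lie at different levels of $P$ and are disjoint. By the hypothesis we can therefore realize $L$ by disjoint double points. Together with the triple $\{k_1,k_2,k_3\}$ they form a configuration $(P,G)$.

This configuration is regular. The entry of $F$ belonging to a pair can be varied by its own $s_r$, without affecting the other entries. For the triple, a variation $\dot P$ moves $k_\nu$ by $-\dot P(k_\nu)/P'(k_\nu)$. Adding a multiple of $P'$ to $\dot P$ does not change the differences, so we may allow any $\dot P$ of degree at most $n-1$. As $n\ge3$, its values at three points are arbitrary.

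Now take a generic $\tilde P$ near $P$. The roots of each $Q_l$ vary continuously. So $\tilde P$ has double points near those realizing $L$, and three more near the subpairs of the triple, with labels $a$, $b$ and $a+b$. By (5), every choice of two of these three gives the component $X(P,G)$. $\square$

### 3.3. Classification of the components

**Theorem 3.5.** *Let $n\ge3$, $g\ge1$ and $m\ge1$. Then $\mathcal M^{(m)}$ is a nonempty irreducible analytic space of dimension $g+n-1$, and*
$$\mathcal M^{(m)}=X(m,2m,\dots,gm).$$
*Thus the spaces $\mathcal M^{(m)}$ are both the connected and the irreducible components of $\mathcal M$.*

*Proof.* By Lemmas 3.1–3.3, the irreducible components of $\mathcal M^{(m)}$ are the $X(l_1,\dots,l_g)$ with $\gcd(l_1,\dots,l_g)=m$. Their dimension is given by Lemma 1.1. It remains to show that they coincide. For $g=1$ there is only one, so let $g\ge2$.

First we remove repetitions. Let $a$ be the largest repeated label. Remove one copy of it, let $b\ge a$ be the largest remaining label, and let $L$ be the rest.

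- Labels below $a$ occur in $L$ at most $n-1$ times.
- The label $a$ occurs in $L$ at most $n-2$ times if $b>a$, and at most $n-3$ times if $b=a$.
- Labels above $a$ occur in $L$ at most once and are less than $b$.

So Lemma 3.4 lets us replace $a$ by $a+b$. This increases the number of distinct labels. Repeating the step, we make all labels distinct.

Next let $A$ be a set of $g-1$ distinct labels and let $a,a'\notin A$. We claim that
$$X(A,a)=X(A,a')\qquad\text{if } a\equiv a' \pmod{\gcd A}. \tag{6}$$
If $a<b=\max A$, Lemma 3.4 with $L=A\setminus\{b\}$ replaces $a$ by $a+b$. So we may assume $a,a'>\max A$. Then for any $b\in A$ the lemma applies with $L=A\setminus\{b\}$, and allows us to add $b$ to $a$ or to $a'$. Since $a-a'$ is an integer combination of elements of $A$, finitely many such additions make the two numbers equal. This proves (6).

If the least label $l$ exceeds $m$, some other label is not divisible by $l$. By (6) we can replace it by its remainder modulo $l$, which lowers the least label. Eventually $m$ itself is a label. Now (6) lets us replace any other label by any unused positive multiple of $m$, and we reach $\{m,2m,\dots,gm\}$. $\square$

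In [GS] the flows are used to generate a family of periodic curves from one known curve. The theorem shows that for $n\ge3$ one starting curve for each $g$ and $m$ is enough.

**Corollary 3.6.** *Let $n\ge3$. The coverings in $\mathcal M^{(m)}$ that have $2g+n-1$ distinct branch values $\lambda_r$, and on which $dp$ and $d\lambda$ have no common zero, form a connected manifold, open and dense in $\mathcal M^{(m)}$. Any two of them are joined within this manifold by a trajectory of the isoperiodic equations*
$$\frac{d\lambda_r}{dt}=-\frac{\omega_t}{dp}(y_r). \tag{7}$$
*Here $y_r$ is the ramification point over $\lambda_r$, and $\omega_t$ is holomorphic outside $y$ with a pole of order at most $n$ at $y$.*

*Proof.* The complement of this set is analytic, and it is proper by Lemma 3.2. So the set is connected and dense by Theorem 3.5.

At one of its points, consider the kernel of the differential of the $g$ period equations. Formula (1) maps this kernel to the space of differentials with a pole of order at most $n$ at $y$, which has dimension $g+n-1$. Evaluating (1) at $y_r$ gives (7), so this map is injective. Hence the period equations have rank $g$ and the set is smooth. Every smooth path in it satisfies (7). $\square$

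**Remark 3.7.** The assumption $n\ge3$ cannot be dropped. For $n=2$ the hyperelliptic involution changes the sign of $p$, so $e^{ip/m}=\pm1$ at the finite ramification points. The number of minus signs is locally constant on $\mathcal M^{(m)}$. It is the analogue of the degree partition of [BG]. Open the double points $\{-\pi l,\pi l\}$ for $g$ distinct labels with greatest common divisor $m$. By Lemmas 1.2 and 1.3, the number of minus signs is twice the number of labels with $l/m$ odd. This can be any of $2,4,\dots,2g$. So for KdV the space $\mathcal M^{(m)}$ has at least $g$ connected components.
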